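\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\s{\sigma}
\def\l{\lambda}
\def\th{\theta}
\def\om{\omega}
\def\ve{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\def\dw{\dot w}
\def\up{{\underline p}}
\def\CI{\mathcal I}
\def\CO{\mathcal O}
\def\CP{\mathcal P}
\def\BA{\mathbb A}
\def\BF{\mathbb F}
\def\BG{\mathbb G}
\def\BJ{\mathbb J}
\def\BR{\mathbb R}
\def\lI{\ell_{\mathrm I}}
\def\lII{\ell_{\mathrm{II}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\de}{def}
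\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Products beyond multiplicity one]{Product Decompositions beyond Multiplicity One and Elements of Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie, Schremmer and Yu showed that an affine Deligne-Lusztig variety is a product of classical Deligne-Lusztig varieties, a torus and an affine space, provided that it has only one reduction path and the endpoint of that path has a lift. We prove the same decomposition for a class of elements, which we call of \emph{genus zero}, where the number of paths can be arbitrarily large.

In the other direction, we show that such a decomposition always forces all paths to have the same numbers of edges of each type. For basic classes and elements in the shrunken Weyl chambers, the two results give a necessary and sufficient condition, in closed form, for a decomposition with factors of Coxeter type.
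\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an unramified reductive group over a non-archimedean local field $F$, which we may take to be adjoint. Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\s$, and let $\CI\subseteq G(L)$ be a $\s$-stable Iwahori subgroup. To an element $w$ of the Iwahori-Weyl group $\tW$ and to $b\in G(L)$, Rapoport \cite{Ra} attached the affine Deligne-Lusztig variety
\[X_w(b)=\{g\CI\mid g^{-1}b\s(g)\in\CI\dw\CI\}.\]
The $\s$-centralizer $\BJ_b(F)$ acts on it. We work with perfect schemes, so that universal homeomorphisms are isomorphisms.

The reduction method of Deligne-Lusztig and G\"ortz-He \cite{DL,GH} cuts $X_w(b)$ into locally closed pieces $X_\up$. They are indexed by the set $\CP_b$ of paths in a reduction tree of $w$ that end in the class $[b]$. The method does not say how the pieces are glued. Nie, Schremmer and Yu \cite[Theorem 1.1]{NSY} treat the case where there is nothing to glue. They assume that
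\begin{enumerate}
\item $\CP_b$ consists of a single path $\up$, and
\item $X_{\en(\up)}(b)$ lifts to the loop group,
\end{enumerate}
and they prove that $X_w(b)\cong X_{\en(\up)}(b)\times\BG_m^{\lI(\up)}\times\BA^{\lII(\up)}$. They verify (2) for endpoints of minimal Coxeter type. Their theorem covers the elements studied in \cite{HNY,SSY}, in particular those whose finite part $\eta$ is a $\s$-Coxeter element.

This paper is about condition (1). Let $r$ be the number of $\s$-orbits of simple roots and $\ell_{R,\s}$ the twisted reflection length. If the finite part $\eta$ of $w$ has full $\s$-support, then
\[\ell(\eta)+\ell_{R,\s}(\eta)\ge 2r.\]
We say that $w$ has \emph{genus zero} if equality holds. Such a pair $(w,b)$ is \emph{non-resonant} if the Newton vectors of $w$ and $b$ satisfy none of finitely many explicit linear relations. See \S\ref{sec:def} for the precise definitions. Coxeter elements have genus zero, and for them there are no relations to avoid.

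\begin{theorem}[Theorem \ref{thm:main}]
Let $w$ be of genus zero, let $X_w(b)\ne\emptyset$, and let $(w,b)$ be non-resonant. Then the endpoints of all paths in $\CP_b$ are of minimal Coxeter type, every piece $X_\up$ is open and closed, and
\[X_w(b)\cong\Bigl(\coprod_{\up\in\CP_b}X_{\en(\up)}(b)\Bigr)\times\BG_m^a\times\BA^c.\]
Here $a=\lI(\up)$ and $c=\lII(\up)=\frac12\bigl(\ell(w)-\ell(\eta)-\<\nu(b),2\rho\>+\de(b)\bigr)$ are independent of $\up$.
\end{theorem}

Corollary \ref{cor:both} contains both this theorem and \cite[Theorem 1.1]{NSY}. Our second result shows how much of condition (1) is really needed. It holds for all $w$ and $b$, and the isomorphism in it need not respect any group action.

\begin{theorem}[Theorem \ref{thm:nec}]
Suppose that a connected component of $X_w(b)$ is isomorphic to $X'\times\BG_m^a\times\BA^c$, where $X'$ is a classical Deligne-Lusztig variety of Coxeter type. Then for every reduction tree it is a component of a single piece $X_\up$, and $(\lI(\up),\lII(\up))=(a,c)$.
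\end{theorem}

For basic $b$ and almost all $w$, this leads to a complete answer.

\begin{theorem}[Theorem \ref{thm:basic}]
Assume that the Dynkin diagram of $G$ is connected. Let $w$ lie in a shrunken Weyl chamber, and let $b$ be basic with $X_w(b)\neq\emptyset$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $a$ and $c$, each connected component of $X_w(b)$ is isomorphic to $X'\times\BG_m^a\times\BA^c$, with $X'$ of Coxeter type and $\dim X'\le\rank_F\BJ_b$.
\item All paths in $\CP_b$ have the same $\lI$, the same $\lII$, and endpoints of minimal Coxeter type.
\item The element $w$ has genus zero and $(w,b)$ is non-resonant.
\end{enumerate}
\end{theorem}

So in this range ``one path'' can be replaced by ``one shape of path'', and by nothing weaker. If (iii) holds and $\eta$ is not a Coxeter element, then $\#\CP_b$ grows with the distance of $w$ from the walls. In the symmetric group $S_4$, ten of the thirteen elements with full support have genus zero, while four are Coxeter elements.

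We do not know whether (ii) implies a product decomposition for all pairs $(w,b)$. Outside the genus zero non-resonant case, this remains open for non-basic $b$ and for $w$ in the critical strips.

Besides \cite{NSY}, the closest earlier result we know is due to Shimada \cite{Sh}, who determined the irreducible components of the basic varieties in the affine Grassmannian of $\mathrm{GL}_3$. Sadhukhan \cite{Sa} recently counted the orbits of top-dimensional components of $X_w(b)$ under a depth hypothesis. Our question is whether the components meet.

The proof of the first theorem does not follow closures through the reduction. We cut $\CI\dw\CI$ down to a slice in the manner of Steinberg, cf.\ \cite{HL,Iv,Nie}. An estimate for a $p$-adic integral then shows that all irreducible components of the Newton stratum in the slice are conjugate under translations. One of them is a closed piece, and comparing volumes shows that all pieces are closed. The guiding analogy is the rigidity of hypergeometric local systems \cite{Ka}.

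Section \ref{sec:pre} fixes notation and gives the definitions. The slices are constructed in Section \ref{sec:slice} and the integral is estimated in Section \ref{sec:mass}. Section \ref{sec:main} proves the first theorem, and Section \ref{sec:conv} proves the other two.

\section{Preliminary}\label{sec:pre}
\subsection{}
Let $\ve$ be a uniformizer of $F$ and $\BF_q$ its residue field. Let $G$ be an adjoint reductive group over $\CO_F$. Passing to the adjoint group changes neither the reduction trees nor the connected components of the varieties, cf.\ \cite[\S2]{GHN}. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$ over $\CO_F$, and root homomorphisms $u_\a$. Let $\rho$ be the half sum of the positive roots, and let $\cl:\tW=X_*(T)\rtimes W_0\to W_0$ be the projection. We write $g\cdot h=gh\s(g)^{-1}$. The dominant Newton point of $b$ is $\nu(b)$, and $\de(b)=r-\rank_F\BJ_b$.

Give $V=X_*(T)\otimes\BR$ an inner product invariant under $W_0$ and $\s$. The group $\CI$ fixes the base alcove $\mathbf a$, which lies in the dominant chamber. For $w\in\tW$ put
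\[V_w=V^{\cl(w)\s},\qquad f(w)=\dim V_w,\qquad\text{so that}\quad\ell_{R,\s}(\cl w)=r-f(w).\]
The Newton vector $\nu_w$ is the orthogonal projection of $w\s(x)-x$ to $V_w$, for any $x\in V$. If $s$ is a reflection with root $\a$, then
\begin{equation}\label{eq:refl}
V_{sw}=V_w\cap\ker\a\ \text{ if }\a|_{V_w}\ne0,\qquad f(sw)=f(w)+1\ \text{ otherwise.}
\end{equation}
For $\om\in V_w$, let $M_\om\supseteq T$ be the Levi subgroup whose roots are those vanishing on $\om$. Its Iwahori-Bruhat decomposition gives
\begin{equation}\label{eq:levi}
\CI\dw\CI\cap M_\om(L)\dw=(\CI\cap M_\om)\,\dw\,\s(\CI\cap M_\om).
\end{equation}

\subsection{}\label{sec:tree}
A \emph{cyclic shift} replaces $v\in\tW$ by an element $sv\s(s)$ of the same length, where $s$ is a simple affine reflection. By \cite[Theorem A]{HN}, an element that is not of minimal length in its $\s$-conjugacy class can be shifted to some $v$ with $\ell(sv\s(s))=\ell(v)-2$. In a reduction tree it then has two children: $sv$, along an edge of type I, and $sv\s(s)$, along an edge of type II. A path $\up$ from $w$ to an endpoint $\en(\up)$ has $\lI(\up)$ and $\lII(\up)$ such edges, so
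\begin{equation}\label{eq:len}
\ell(w)=\ell(\en(\up))+\lI(\up)+2\lII(\up).
\end{equation}
We have $X_w(b)=\bigsqcup_{\up\in\CP_b}X_\up$ as sets. There is a $\BJ_b(F)$-equivariant map $X_\up\to X_{\en(\up)}(b)$, which is a tower of $\lI(\up)$ $\BG_m$-bundles and $\lII(\up)$ $\BA^1$-bundles, all Zariski-locally trivial \cite[Proposition 2.4]{NSY}.

Let $e$ be of minimal length with $\dot e\in[b]$. We use the following facts.
\begin{enumerate}[(a)]
\item We have $\CI\dot e\CI\subseteq[b]$. Up to cyclic shifts, $e=uy$ with $\ell(e)=\ell(u)+\ell(y)$ and $\ell(y)=\<\nu(b),2\rho\>$. Here $u$ lies in a finite parabolic subgroup $W_K$, the element $y\s$ permutes $K$, and the support of $u$ meets every orbit. The irreducible components of $X_e(b)$ are disjoint and are permuted transitively by $\BJ_b(F)$. Their stabilizers are parahoric subgroups. Each component is the Deligne-Lusztig variety $X(u)$ for the reductive quotient of its stabilizer. See \cite[Theorem 3.4]{HN}, \cite[Theorems 3.5, 4.8]{He14} and \cite[\S3.1]{ZZ}.
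\item One calls $e$ of \emph{minimal Coxeter type} if $u$ can be taken to be a twisted Coxeter element. In general
\[\ell(e)\ge\<\nu(b),2\rho\>+r-f(e)-\de(b),\]
with equality exactly for this type \cite[Proposition 6.6]{NSY}.
\item If $e$ is of minimal Coxeter type, then $X_e(b)$ has a \emph{lift}, that is, a section of $G(L)\to G(L)/\CI$ over it \cite[\S5.2]{NSY}.
\end{enumerate}

The next lemma is what the argument of \cite[\S3]{NSY} gives for an arbitrary path.

\begin{lemma}\label{lem:lift}
If a subvariety $Y\subseteq X_{\en(\up)}(b)$ has a lift, then its preimage in $X_\up$ is isomorphic to $Y\times\BG_m^{\lI(\up)}\times\BA^{\lII(\up)}$.
\end{lemma}
\begin{proof}
Each step of the reduction sends $g\CI$ to a point $h\CI$ in relative position $s$. Given a lift $\tilde h$, write $g\CI=\tilde hu_s(\tau)\dot s\CI$, where $\tau\in\BA^1$ is the coordinate of the affine root of $s$. Then $\tilde hu_s(\tau)\dot s$ is again a lift. For a cyclic shift, $\tau$ is determined by $h\CI$. For an edge of type II it is arbitrary. For an edge of type I it must avoid the value of one regular function of $h\CI$. The lemma follows by induction.
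\end{proof}

\subsection{}
Let $E/F$ be a finite unramified extension that splits $G$, with residue field $\BF_Q$. Representatives $\dw$ are chosen in $G(E)$. A subset $Z$ of $\CI\dw\CI$ is \emph{admissible} if it is the preimage of a locally closed subset modulo some congruence subgroup. We write $\vol(Z)$ for the proportion of the $E$-points of $\CI\dw\CI$ that lie in $Z$. Limits are taken as $[E:F]$ grows through sufficiently divisible integers. If $Z$ is irreducible of codimension $c$, then $\vol(Z)\sim Q^{-c}$ by the Lang-Weil estimate.

\begin{lemma}\label{lem:pieces}
We have $\CI\dw\CI\cap[b]=\bigsqcup_{\up\in\CP_b}D_\up$, where $X_\up=\{g\CI\mid g^{-1}\cdot b\in D_\up\}$. Each $D_\up$ is admissible, irreducible and stable under $\s$-conjugation by $\CI$. For every $E$,
\[\vol(D_\up)=(1-Q^{-1})^{\lI(\up)}Q^{-\lII(\up)}.\]
If $\CP_b\neq\emptyset$, then some $D_\up$ is closed in $\CI\dw\CI\cap[b]$.
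\end{lemma}
\begin{proof}
We argue by induction, starting from \S\ref{sec:tree}(a). A nontrivial cyclic shift relates two length additive products $v_1v_2$ and $v_2\s(v_1)$. The maps $h_1h_2$ and $h_2\s(h_1)$ make $\CI\dot v_1\CI\times\CI\dot v_2\CI$ a trivial $\CI$-torsor over both double cosets. This matches their invariant subsets and preserves all the properties in question.

Now let $v=sy\s(s)$ be length additive. On the product of the three double cosets, consider the maps $h_1h_2h_3$ and $h_2h_3\s(h_1)$. The first is a trivial $\CI^2$-torsor over $\CI\dot v\CI$. The locus $h_3\s(h_1)\in\CI$ is closed of volume $Q^{-1}$, and the second map fibres it over $\CI\dot y\CI$ with fibre $\CI^2\times\BA^1$. It fibres the complement over $\CI\dot y\s(\dot s)\CI$ with fibre $\CI^2\times\BG_m$. Both fibrations are trivial. Pulling back the pieces of the two children gives the pieces of $v$.

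A closed piece is obtained by taking the edge of type II whenever it lies on a path in $\CP_b$.
\end{proof}

\subsection{}\label{sec:def}
For $z\in W_0$ let $R_z=\{\a>0\mid z^{-1}\a<0\}$. We say that $z$ has \emph{full support} if its support meets every $\s$-orbit of simple reflections.

\begin{lemma}\label{lem:finite}
Let $z\in W_0$ have full support.
\begin{enumerate}
\item If $\om\in V_z$ and $\<\om,\a\>\ge0$ for all $\a\in R_z$, then $\om=0$.
\item We have $\ell(z)\ge r+f(z)$.
\item Suppose that equality holds and $z$ is not a $\s$-Coxeter element. Then $z$ can be shifted to a length additive product $sy\s(s)$ such that $sy$ has full support, satisfies the same equality, and has $f(sy)=f(y)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum of $R_z$ is $\rho-z\s\rho$, which vanishes on $V_z$. So $\om$ is killed by $R_z$, and hence by the simple roots in the support of $z$. It is therefore fixed by $z$ and by $\s$, and so it is killed by all simple roots.

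(2), (3) Suppose that $0\ne\om\in V_z$, and let $C$ be the Weyl chamber containing $\om+\epsilon\rho^\vee$ for small $\epsilon>0$. The walls between $C$ and $z\s C$ come from the roots in $R_z$ that kill $\om$. By (1) there are fewer than $\ell(z)$ of them, so $z$ is not of minimal length. Hence if $z$ is of minimal length, then $f(z)=0$, and $\ell(z)\ge r$ with equality only for Coxeter elements. Otherwise shift $z$ to $sy\s(s)$. The element $sy$ has full support, so by induction
\[\ell(z)-1=\ell(sy)\ge r+f(sy)\ge r+f(z)-1.\qedhere\]
\end{proof}

Let $w\in\tW$, and let $x\in\mathbf a$ be such that $\xi=x-(w\s)^{-1}x$ lies on no root hyperplane. Choose $v\in W_0$ with $v^{-1}\xi$ dominant, and put
\[\eta=v^{-1}\cl(w)\s(v),\qquad R=\{\a\mid\<\xi,\a\><0<\<\cl(w)\s\xi,\a\>\}.\]
Then $\#R=\ell(\eta)$ and $f(\eta)=f(w)$. The integers
\[d_w(\a)=\lfloor\<w\s(x),\a\>\rfloor-\lfloor\<x,\a\>\rfloor\]
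do not depend on $x\in\mathbf a$. The element $w$ is \emph{shrunken} if none of them is zero. In that case every $x\in\mathbf a$ is allowed, $R$ does not depend on $x$, and $\eta$ is the usual finite part $\eta_\s(w)$ of \cite{He14}.

\begin{definition}
\begin{enumerate}
\item An element $z\in W_0$ has \emph{genus zero} if it has full support and $\ell(z)=r+f(z)$. An element $w\in\tW$ has \emph{genus zero} if $\eta$ does for some $x$ as above. We then fix such an $x$.
\item A nonzero $\om\in V_w$ is \emph{critical} if $\BR\om$ is the common kernel in $V_w$ of a subset of $R$. The pair $(w,b)$ is \emph{resonant} if $(\om,\nu_w)=(\om,\nu)$ for some critical $\om$ and some $\nu\in W_0\nu(b)$.
\end{enumerate}
\end{definition}

The name comes from split type $A$, where $\frac12(\ell(z)-r-f(z))$ is the genus of the Seifert surface of the closed positive braid of $z$.

\begin{example}
Let $G=\mathrm{PGL}_n$ with $n\ge3$, and let $w=zt^\mu$ with $z=(1\ n)$ and $\mu$ dominant regular. Then $\eta=z$ has length $2n-3$ and $f(z)=n-2$, so $w$ has genus zero. The critical lines are spanned by the basis vectors $e_2,\dots,e_{n-1}$. Lift $\mu$ and $b$ to $\mathrm{GL}_n$ with the same total degree. Then $(w,b)$ is non-resonant if and only if none of $\mu_2,\dots,\mu_{n-1}$ is a slope of $b$.
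\end{example}

\section{Slices of Iwahori Double Cosets}\label{sec:slice}
\subsection{}\label{sec:datum}
A \emph{datum} is a pair $(w,x)$, where $w\in\tW$, the point $x$ lies in some alcove, and $\xi=x-(w\s)^{-1}x$ is strictly antidominant. Every pair in \S\ref{sec:def} becomes a datum after $\s$-conjugation by $(vw_0)^{-1}$. This replaces $\CI$ by the Iwahori subgroup $I=\CI_x$ of $x$, and $\CI\dw\CI$ by $D=I\dw\s(I)$. It replaces $\ell(w)$ by the number $\ell_x(w)$ of walls between $x$ and $w\s(x)$. Afterwards $z=\cl(w)$ equals $w_0\eta w_0$, and $R=R_z$.

Fix a datum and let $\th=\mathrm{Ad}(\dw)\circ\s$. Let $G_{x,d}$ be the Moy-Prasad filtration of $I$, in which $u_\a(\tau)$ has depth $\val(\tau)-\<x,\a\>$. On $U_\a$, the map $\th$ changes the depth by $\<\xi,\a\>$. So there is $\epsilon>0$ such that
\begin{equation}\label{eq:contr}
\text{$\th$ on $U^-$ and $\th^{-1}$ on $\th(U)$ raise the depth by at least $\epsilon$.}
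\end{equation}
Put $U_z=U\cap\th(U^-)=\prod_{\a\in R}U_\a$, and define the \emph{slice}
\[S=S_0\dw,\qquad S_0=(U_z\cap I)\,T(\CO_L).\]
Admissible subsets of $S$ and their volumes are defined as for $D$. The next proof is a successive approximation of the kind used in \cite{GHKR}.

\begin{proposition}\label{prop:slice}
\begin{enumerate}
\item There is a morphism $j:D\to I$ such that $\pi(h)=j(h)^{-1}\cdot h$ is a surjection $D\to S$ with $\vol(\pi^{-1}Z)=\vol(Z)$ for admissible $Z\subseteq S$.
\item For $\om\in V_w$, each element of $D\cap M_\om(L)\dw$ is $\s$-conjugate to an element of $S\cap M_\om(L)\dw$.
\item Let $J=\th^{-1}(I\cap\th(U))\subseteq U\cap I$. On $E$-points, $(u,h)\mapsto u\cdot h$ is a bijection $J\times S\to S\s(J)$ that preserves the uniform probability measures.
\end{enumerate}
\end{proposition}
\begin{proof}
Each element of $I$ is uniquely a product $j_1kj_2^{-1}$ with $j_1\in I\cap U^-\cap\th(U^-)$, $k\in S_0$ and $j_2\in I\cap\th(U)$. This decomposition is compatible with the filtration. Define $\Psi:I\to I$ by
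\[\Psi(j_1kj_2^{-1})=j_1\,\th^{-1}(j_2)\,k\,j_2^{-1}\,\th(j_1)^{-1}.\]
Then $\Psi(j_1kj_2^{-1})\dw=(j_1\th^{-1}(j_2))\cdot(k\dw)$.

By \eqref{eq:contr}, changing $(j_1,k,j_2)$ in depth $d$ changes the two inserted factors only in depth $\geq d+\epsilon$. These factors have positive depth, so they act trivially on each graded piece. Hence $\Psi$ is the identity modulo $G_{x,0+}$, and $\Psi(ig)\equiv\Psi(i)g$ modulo $G_{x,d+}$ for $g\in G_{x,d}$. By induction on $d$, the map $\Psi$ induces an automorphism of each variety $I/G_{x,d}$, defined over $\BF_Q$.

Write $h\in D$ as $n\dw\s(i)$, with $i\in I$ and $n$ in a fixed product of affine root groups. Then $i\cdot h=in\dw$, and $in$ is uniformly distributed in $I$. Applying $\Psi^{-1}$ to it gives (1). The same argument in $M_\om$, together with \eqref{eq:levi}, gives (2). Finally $\Psi$ maps the set $S_0\th(J)$, where $j_1=1$, into itself. It therefore permutes the $\BF_Q$-points of this set at each finite level, which gives (3).
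\end{proof}

In particular, each $D_\up\cap S=\pi(D_\up)$ is irreducible, has the same volume as $D_\up$, and satisfies $\pi^{-1}(D_\up\cap S)=D_\up$.

\subsection{}
Two points of the slice can be conjugate under $B$ only in the obvious way.

\begin{proposition}\label{prop:unique}
If $h,h'\in S$ and $\beta\in B(L)$ satisfy $h=\beta\cdot h'$, then $\beta\in T(L)$.
\end{proposition}
\begin{proof}
Write $\beta=ut$ with $u\in U(L)$ and $t\in\ve^\l T(\CO_L)$. Write $h=k\dw$ and $t\cdot h'=k'\dw$. Then
\begin{equation}\label{eq:u}
\th(u)=k^{-1}uk'.
\end{equation}
The left side is unipotent, so $k$ and $k'$ have the same torus part. Hence $\l\in V_w$ and $k'\in\CI_{x'}$, where $x'=x+\l$. Note that $(w,x')$ is a datum with the same $\xi$.

We first show that $u\in\CI_x\CI_{x'}$. In the Bruhat-Tits building, the function
\[\varphi(\tau)=\dist\bigl(x+\tau\xi,\ u(x'+\tau\xi)\bigr)\]
is convex. It equals $|\l|$ for large $\tau$, because $u$ then fixes $x'+\tau\xi$. By \eqref{eq:u} we have $\varphi(0)=\dist(x,\th(u)x')=\varphi(-1)$. It follows that $\varphi(0)=|\l|$.

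The $U(L)$-invariant retraction onto $V$ does not increase distances, so it maps the geodesic $[x,ux']$ isometrically onto $[x,x']$. It is the identity near $x$, so the two geodesics agree near $x$. Choose $i\in\CI_x$ with $iux'\in V$. The segment $[x,iux']$ has the same length and initial part as $[x,x']$. Thus $iux'=x'$ and $iu\in\CI_{x'}$.

Let $N^+$ and $N^-$ be generated by the root groups with $\<\l,\a\>>0$ and $\<\l,\a\><0$ respectively. The Iwahori factorization gives
\[\CI_x\CI_{x'}=(N^+\cap\CI_x)(M_\l\cap\CI_x)(N^-\cap\CI_{x'}),\]
and similarly for $G_{x,d}G_{x',d}$. We measure the depth of the first two coordinates at $x$, and that of the third at $x'$. For $g=g^+g^0g^-$ we have
\[G_{x,d}\,g\,G_{x',d}=g^+g^0\,G_{x,d}G_{x',d}\,g^-.\]
So all elements of this set have the same three coordinates as $g$ modulo depth $d$.

Suppose that $u\ne1$, and let $d>0$ be the least depth of its coordinates. By \eqref{eq:u}, $\th(u)\in G_{x,d}\,k^{-1}k'\,G_{x',d}$. The coordinates of $\th(u)$ lie in $\th(U)$, and those of $k^{-1}k'$ lie in $\th(B^-)$. They agree modulo depth $d$, so the coordinates of $\th(u)$ have depth at least $d$. Since $\th$ preserves $N^\pm$ and $M_\l$, \eqref{eq:contr} shows that the coordinates of $u$ have depth at least $d+\epsilon$. This is a contradiction.
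\end{proof}

\section{A Mass Estimate}\label{sec:mass}
In this section, all groups and subsets stand for their $E$-points.

\subsection{}
Let $\delta$ be the character of $B$ with $\delta(\ve^\mu)=Q^{-\<\mu,2\rho\>}$ that is trivial on $T(\CO_E)U$. Let $d_l\beta$ and $d\beta=\delta(\beta)d_l\beta$ be the left and right Haar measures of $B$. All Haar measures give volume one to the $\CO_E$-points. For $z\in W_0$ choose $\dot z\in G(\CO_E)$. Give $B\dot zB=\{n\dot z\beta\mid n\in U_z,\ \beta\in B\}$ the measure
\[dm=\delta(\beta)^{1/2}\,dn\,d_l\beta.\]
Left translation by $\beta$ multiplies $m$ by $\delta(\beta)^{1/2}$, and right translation multiplies it by $\delta(\beta)^{-1/2}$.

Let a power $H$ of $B$ act on a measure space $(Y,m)$. A \emph{test function} is a Borel function $\phi\ge0$ on $Y$ with $\int_H\phi(\beta y)\,d\beta\le1$ for all $y$. The \emph{mass} of an invariant Borel set $Z$ is
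\[\|Z/H\|=\sup_\phi\int_Z\phi\,dm.\]
It is monotone, ignores null sets, and is continuous along increasing unions. We need two further properties.
\begin{enumerate}[(M1)]
\item Let $B$ act on $B\dot zB$ by $\s$-conjugation. If the orbital integrals of a test function $\phi$ equal $1$ on $Z$, then $\|Z/B\|=\int_Z\phi\,dm$. Indeed, $\beta$ multiplies $m$ by $\delta(\beta)$, so $\int_Z\int_B\psi(y)\phi(\beta\cdot y)\,d\beta\,dm$ is symmetric in $\phi$ and $\psi$.
\item Let $H=H'\times B$, and let $Y=Y'\times B$ with the measure $dm'\,d\beta$. Suppose that $B$ acts by left translation and that $Y\to Y'$ is $H'$-equivariant. Then $\|(Z'\times B)/H\|=\|Z'/H'\|$. Indeed, integration along the fibres maps the test functions on $Y$ onto those on $Y'$.
\end{enumerate}

For a datum $(w,x)$ and $h\in S$, put
\[N(h)=\#\{\l\in X_*(T)\mid\ve^\l\cdot h\in S\}\in\{1,2,\dots,\infty\}.\]
Only elements $\l\in V_w$ can contribute.

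\begin{lemma}\label{lem:local}
Let $Z=S\cap[b]$, and let $dh$ be the uniform probability measure on $S$. Then
\[\|(B\cdot Z)/B\|\ge Q^{(\ell_x(w)-\ell(z))/2}\int_Z\frac{dh}{N(h)},\]
with equality if $V_w=0$.
\end{lemma}
\begin{proof}
Using Proposition \ref{prop:slice}(3), put $\phi(u\cdot h)=(N(h)\vol J)^{-1}$ for $u\in J$ and $h\in Z$, and $\phi=0$ elsewhere. By Proposition \ref{prop:unique}, the elements of $B$ that move $h\in Z$ into $J\cdot Z$ are the products $ut$ with $u\in J$, $t\in T$ and $t\cdot h\in S$. They form a set of measure $N(h)\vol J$. So $\phi$ is a test function, and its orbital integral is $1$ wherever $N$ is finite. Moreover,
\[\int\phi\,dm=\frac{m(S\s(J))}{\vol J}\int_Z\frac{dh}{N(h)}.\]
In view of (M1), it remains to compute the constant. Write $w=zt^\mu$ and $[y]_\a=\lceil\<y,\a\>\rceil-\frac12$. Then
\[\log_Q\frac{m(S\s(J))}{\vol J}=-\<\mu,\rho\>-\sum_{\a\in R}\Bigl([x]_\a+\frac12\Bigr).\]
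On the other hand $x-\xi=\s^{-1}(z^{-1}x-\mu)$ and $[x]_{-\a}=-[x]_\a$. Hence
\[\ell_x(w)=\sum_{\a>0}\bigl([x-\xi]_\a-[x]_\a\bigr)=-\<\mu,2\rho\>-2\sum_{\a\in R}[x]_\a.\qedhere\]
\end{proof}

\subsection{}
For $z_1,\dots,z_l\in W_0$, let $B^l$ act on $\prod_iB\dot z_iB$ by $h_i\mapsto\beta_ih_i\beta_{i+1}^{-1}$, where $\beta_{l+1}=\s(\beta_1)$. For $h\in G$, let $\tilde h\in\tW$ be the element that has a representative in $UhU$. For $\zeta\in V$, let $Y(\zeta)$ be the set of tuples such that $h_1\cdots h_l\in[b]$ and $\tilde h_1\cdots\tilde h_l$ has Newton vector $\zeta$. This set is invariant. Put
\[\mathfrak m(z_1,\dots,z_l)=\sup_\zeta\|Y(\zeta)/B^l\|.\]

\begin{proposition}\label{prop:mass}
If $z\in W_0$ has genus zero, then $\mathfrak m(z)\le Q^{\<\nu(b),\rho\>-\de(b)/2}$.
\end{proposition}
\begin{proof}
Clearly $\mathfrak m(z_1,\dots,z_l)=\mathfrak m(z_2,\dots,z_l,\s(z_1))$. If $z_1z_2$ is length additive, write $(h_1,h_2)=(n\dot z_1\beta^{-1},\beta h_2')$. The product measure becomes $d\beta\,dn\,dm(h_2')=d\beta\,dm(h_1h_2)$. By (M2), we may therefore merge $z_1$ and $z_2$ without changing $\mathfrak m$. In particular $\mathfrak m(z)$ is invariant under cyclic shifts. We argue by induction on $\ell(z)$.

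\smallskip
\textbf{Case 1.} The element $z=s_1\cdots s_r$ is a $\s$-Coxeter element.

Let $\varpi_i$ be the sum of the fundamental weights in the $\s$-orbit of $i$. The roots in $R_z$ are
\[s_1\cdots s_{i-1}\a_i=(1-z\s)\varpi_i.\]
The same formula for coweights shows that the $z\s$-coinvariants of $X_*(T)$ equal $\pi_1(G)_\s$. So the elements of $\tW$ over $z$ with the same Kottwitz point as $b$ are $\s$-conjugate under translations. Fix one such element $w$.

We use the twisted form of Steinberg's cross-section theorem: for any $\dot n\in N_G(T)$ over $z$, every element of $U\dot nU$ is $\s$-conjugate under $U$ to an element of $U_z\dot n$. See \cite[Theorem 3.6, \S3.14]{HL}, and \cite{Nie} for the loop group version. It follows that every element of $B\dot zB\cap[b]$ is $\s$-conjugate under $B$ to an element of $U_zT(\CO_E)\dw$.

Choose $\chi\in X_*(T)$ such that $\chi-(z\s)^{-1}\chi$ is strictly antidominant. By the formula above, $\<\chi,\a\><0$ for all $\a\in R_z$. Fix $x_0\in\mathbf a$ and put $x_k=x_0+k\chi$. For large $k$ the pairs $(w,x_k)$ are data. Their slices $S_k$ increase and exhaust $U_zT(\CO_E)\dw$.

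For large $k$, the datum $(w,x_k)$ is conjugate to a shrunken element of length $\ell_k=\ell_{x_k}(w)$ whose finite part is a Coxeter element. By \cite[Theorem 5.7]{SSY} and \cite[Theorem 6.9]{NSY}, such an element has at most one path ending in $[b]$, and for this path
\[2\lII=\ell_k-r-\<\nu(b),2\rho\>+\de(b).\]
By Lemmas \ref{lem:pieces} and \ref{lem:local}, the mass of $B\cdot(S_k\cap[b])$ is at most $Q^{\<\nu(b),\rho\>-\de(b)/2}$. Now let $k\to\infty$.

\smallskip
\textbf{Case 2.} The element $z$ is not a $\s$-Coxeter element.

Take $s=s_\a$ and $y$ as in Lemma \ref{lem:finite}(3). By \eqref{eq:refl}, $\a$ does not vanish on $V_y$. We have $\mathfrak m(z)=\mathfrak m(s,s,y)$ and $\mathfrak m(sy)=\mathfrak m(s,y)$. So it suffices to show that $\mathfrak m(s,s,y)\le\mathfrak m(s,y)$.

By (M2), we may use up $\beta_2$ to normalize $h_1=u_\a(\tau')\dot s$ and $h_2=u_\a(\tau)\dot s\beta$. Discard the null set $\tau=0$. A computation in $\mathrm{SL}_2$ gives
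\[h_1h_2=u_\a(\tau'-\tau^{-1})\,\dot s\,\a^\vee(\tau)\,u_\a(-\tau^{-1})\,\beta.\]
So $(\tau,h_1h_2,h_3)$ identifies our space with $E^\times\times B\dot sB\times B\dot yB$, and the measure becomes $|\tau|^{-1}d\tau\,dm\,dm$. The remaining group $B^2$ acts on $\tau$ through a character, and in the standard way on the other two factors.

Let $g=\tilde h_1\tilde h_2\tilde h_3$ and $g'=\widetilde{h_1h_2}\,\tilde h_3$. Then $g=t^{-\val(\tau)\a^\vee}sg'$. Suppose that $\nu_g=\zeta$. Then $\nu_{g'}$ is the projection $\zeta'$ of $\zeta$ to $V_{sy}$. Also $\val(\tau)$ is determined by $g'$ and $\zeta$, because $\a^\vee$ has nonzero projection to $V_y$.

Thus $Y(\zeta)$ maps to the set $Y(\zeta')$ for $(s,y)$. Each nonempty fibre is a coset of $\CO_E^\times$, so it has measure less than one. Integration along these fibres takes test functions to test functions, which proves the inequality.
\end{proof}

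The set $S\cap[b]$ lies in $Y(\nu_w)$. Combining Lemma \ref{lem:local} with Proposition \ref{prop:mass}, we obtain the following.

\begin{corollary}\label{cor:mass}
Let $(w,x)$ be a datum such that $z=\cl(w)$ has genus zero. Then
\[\int_{S\cap[b]}\frac{dh}{N(h)}\le Q^{-c},\qquad c=\tfrac12\bigl(\ell_x(w)-\ell(z)-\<\nu(b),2\rho\>+\de(b)\bigr).\]
\end{corollary}

\section{Main Result}\label{sec:main}
\subsection{}
A vector $\om\in V_w$ can be carried along a reduction path as follows. At a cyclic shift or an edge of type II, apply $\cl(s)$ to it. At an edge of type I, keep it if $\cl(s)$ fixes it, and stop otherwise. We say that $\om$ \emph{survives} if it reaches the endpoint. The next lemma is a form of Scott's inequality \cite{Sc}.

\begin{lemma}\label{lem:scott}
Let $w$ be of genus zero and $(w,b)$ non-resonant. Then $\lI(\up)\ge f(w)+f(\en(\up))$ for all $\up\in\CP_b$.
\end{lemma}
\begin{proof}
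Let $e=\en(\up)$. By \eqref{eq:refl}, each edge of type I changes $f$ by $\pm1$. If $a^-$ of these edges lower $f$, then $\lI(\up)=2a^-+f(e)-f(w)$. Only these $a^-$ edges impose a condition for survival, and each imposes one linear condition. So it suffices to show that no $\om\neq0$ survives, since then $a^-\ge f(w)$.

Suppose that $\om\ne0$ survives. We claim that $[b]$ meets $\CI\dot v\CI\cap M_\om(L)\dot v$ at each element $v$ along the path, where $\om$ denotes the transported vector. This is clear for $v=e$. Consider a step from $v$ to $v'$ that uses $s$, and let $h'$ be such an element for $v'$.
\begin{itemize}
\item If $\cl(s)$ moves $\om$, then $v'=sv\s(s)$, and $\dot s$ conjugates $\CI\cap M_{\cl(s)\om}$ onto $\CI\cap M_\om$. By \eqref{eq:levi}, we can take $\dot s\cdot h'$.
\item Suppose that $\cl(s)$ fixes $\om$. The base point of $X_{v'}(h')$ is the image of a point $g\CI\in X_v(h')$ with $g=u_s(\tau)\dot s\in M_\om(L)$. We can take $g^{-1}\cdot h'$.
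\end{itemize}
This proves the claim.

By Proposition \ref{prop:slice}(2), there is $h\in S\cap M_\om(L)\dw\cap[b]$. It involves only the roots of $R$ that kill $\om$. By Lemma \ref{lem:finite}(1), the common kernel of $R$ in $V_w$ is zero. So we can add roots of $R$ to these until their common kernel is a line $\BR\om'$. Then $\om'$ is critical and $h\in(I\cap M_{\om'})\dw$.

Conjugate so that $\om'$ is dominant. Then $\s$ fixes $\om'$, and $h$ and $\dw$ are elements of $M_{\om'}(L)$ with the same Kottwitz point. Their Newton points in $M_{\om'}$ therefore have the same inner product with $\om'$. So $(w,b)$ is resonant, a contradiction.
\end{proof}

\subsection{}
We can now prove the first theorem of the introduction.

\begin{theorem}\label{thm:main}
Let $w$ be of genus zero, let $X_w(b)\ne\emptyset$, and let $(w,b)$ be non-resonant. For every reduction tree of $w$, the following hold.
\begin{enumerate}
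\item For $\up\in\CP_b$, the element $\en(\up)$ is of minimal Coxeter type, the number $a=\lI(\up)$ is independent of $\up$, and
\[\lII(\up)=c:=\tfrac12\bigl(\ell(w)-\ell(\eta)-\<\nu(b),2\rho\>+\de(b)\bigr).\]
\item Each $X_\up$ is open and closed in $X_w(b)$, and
\[X_w(b)\cong\Bigl(\coprod_{\up\in\CP_b}X_{\en(\up)}(b)\Bigr)\times\BG_m^a\times\BA^c.\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:len}, \S\ref{sec:tree}(b) and Lemma \ref{lem:scott}, we have
\begin{equation}\label{eq:upper}
2\lII(\up)\le\ell(w)-\<\nu(b),2\rho\>+\de(b)-r-f(w)=2c.
\end{equation}
Equality forces $\en(\up)$ to be of minimal Coxeter type. We now pass to the datum of \S\ref{sec:datum}. Let $C_\up$ be the closure of $D_\up\cap S$ in $S\cap[b]$.

\smallskip
\textbf{Step 1.} \emph{Equality holds in \eqref{eq:upper}, and all $C_\up$ are conjugate under translations.}

Write the elements of $S$ as $\prod_{\a\in R}u_\a(\tau_\a)\,t\dw$ with $t\in T(\CO_L)$. Let $m_\a$ be the minimum of $\val(\tau_\a)$ on $C_\up$. It is finite because $C_\up$ is admissible. The set
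\[\Lambda_\up=\{\l\in X_*(T)\mid\ve^\l\cdot C_\up\subseteq S\}\]
consists of the $\l\in X_*(T)\cap V_w$ with $m_\a+\<\l,\a\>>\<x,\a\>$ for all $\a\in R$. It is finite by Lemma \ref{lem:finite}(1).

All the minima $m_\a$ are attained on a dense open admissible subset of $D_\up\cap S$, and there $N(h)=\#\Lambda_\up$. Corollary \ref{cor:mass} and the Lang-Weil estimate give
\[\sum_{\up\in\CP_b}\frac{(1+o(1))\,Q^{-\lII(\up)}}{\#\Lambda_\up}\le Q^{-c}.\]
Together with \eqref{eq:upper}, this shows that $\lII(\up)=c$ for all $\up$, and that
\begin{equation}\label{eq:one}
\sum_{\up\in\CP_b}\frac1{\#\Lambda_\up}\le1.
\end{equation}

So the $C_\up$ are the distinct irreducible components of $S\cap[b]$, and all have codimension $c$. Conjugation by $\ve^\l$ with $\l\in V_w$ preserves volumes, since the sum of $R$ vanishes on $V_w$. For $\l\in\Lambda_\up$, the set $\ve^\l\cdot C_\up$ is therefore a closed irreducible subset of $S\cap[b]$ of codimension $c$ in $S$. Hence it is one of the components. Different $\l$ give different components, because they give different minima $(m_\a)_{\a\in R}$.

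Thus exactly $\#\Lambda_\up$ components are conjugate to $C_\up$ under translations. The left side of \eqref{eq:one} is then the number of classes of components, so there is only one class.

\smallskip
By Lemma \ref{lem:pieces} there is a path $\up_0$ with $C_{\up_0}=D_{\up_0}\cap S$. Fix $\up$, and write $C_\up=\ve^\l\cdot C_{\up_0}$.

\smallskip
\textbf{Step 2.} \emph{We have $\lI(\up)\le\lI(\up_0)$.}

Let $Y_0$ be an irreducible component of $X_{\up_0}$, with stabilizer $H_0\subseteq\BJ_b(F)$. Its preimage $\tilde Y_0$ in $G(L)$ is irreducible. For $g\in\tilde Y_0$ put
\[\gamma(g)=g\,j(g^{-1}\cdot b)\,\ve^{-\l}.\]
The map $\gamma$ is $H_0$-equivariant, and $\gamma(g)^{-1}\cdot b=\ve^\l\cdot\pi(g^{-1}\cdot b)$. These elements fill $C_\up$, since $\BJ_b(F)$ is transitive on the components of $X_{\up_0}$.

So the $g$ with $\gamma(g)^{-1}\cdot b\in D_\up$ form a nonempty open $H_0$-stable subset of $\tilde Y_0$. Its image in $X_\up$ is irreducible, so it lies in a unique component $Y$. Hence $H_0$ is contained in the stabilizer $H$ of $Y$.

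By \S\ref{sec:tree}(a), both groups are parahoric. The reductive quotient of $H_0$ is then a Levi subgroup of that of $H$. Both endpoints are of minimal Coxeter type, so the semisimple $\BF_q$-ranks of these quotients are the lengths of the corresponding elements $u$. Therefore $\ell(\en(\up_0))\le\ell(\en(\up))$, and the claim follows from \eqref{eq:len}.

\smallskip
\textbf{Step 3.} \emph{Conclusion.} By Lemma \ref{lem:pieces} and Step 2,
\[\vol(C_\up)=\vol(C_{\up_0})=(1-Q^{-1})^{\lI(\up_0)}Q^{-c}\le(1-Q^{-1})^{\lI(\up)}Q^{-c}=\vol(D_\up\cap S).\]
Since $D_\up\cap S\subseteq C_\up$, equality holds for all $E$. Hence $\lI(\up)=\lI(\up_0)$, and the admissible set $C_\up\setminus D_\up$ is empty.

Now $D_\up=\pi^{-1}(C_\up)$ is closed in $D\cap[b]$, so $X_\up$ is closed in $X_w(b)$. There are finitely many pieces, so each is also open. The product formula follows from \S\ref{sec:tree}(c) and Lemma \ref{lem:lift}.
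\end{proof}

\begin{corollary}\label{cor:both}
Let $w\in\tW$ be arbitrary, with $X_w(b)\ne\emptyset$. Suppose that all paths in $\CP_b$ pass through a vertex $v$ of one of the following kinds.
\begin{enumerate}
\item The vertex $v$ is an endpoint and $X_v(b)$ has a lift.
\item The vertex $v$ has genus zero and $(v,b)$ is non-resonant.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main}(2) holds, with $a=\lI(\up)$ and $c=\lII(\up)$ for any $\up\in\CP_b$.
\end{corollary}
\begin{proof}
The first case is \cite[Theorem 1.1]{NSY}. In the second, the reduction gives a morphism $X_w(b)\to X_v(b)$, and the pieces of $X_w(b)$ are the preimages of those of $X_v(b)$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:lift}.
\end{proof}

\section{The Converse and the Basic Case}\label{sec:conv}
\subsection{}
For a variety $Y$ over $\overline\BF_q$, let
\[P(Y,t)=\sum_{i,k}(-1)^i\dim\mathrm{gr}^W_kH^i_c(Y,\overline{\mathbb Q}_\ell)\,t^k\]
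be its weight polynomial. It is additive, and it is multiplicative in Zariski-locally trivial fibrations.

Let $X(u)$ be a Deligne-Lusztig variety of a group $H$ over $\BF_q$, where $u$ has full support. Then $P(X(u),1)\ne0$ by \cite[Theorem 7.1]{DL}. We also need the known value at $t=0$, cf.\ \cite{DMR}. The closed strata of the smooth compactification in \cite[\S9]{DL} are indexed by the subwords of a reduced word for $u$. If a subword meets exactly the set $J$ of orbits of simple reflections, its stratum has $\#(H/P_J)(\BF_q)$ connected components. Inclusion and exclusion gives
\begin{equation}\label{eq:st}
(-1)^{\ell(u)}P(X(u),0)=\sum_J(-1)^{\#J}\,\#(H/P_J)(\BF_q)>0,
\end{equation}
the sum being the degree of the Steinberg character.

\begin{theorem}\label{thm:nec}
Let $w\in\tW$ and $b\in G(L)$. Let $Z$ be a connected component of $X_w(b)$ that is isomorphic to $X'\times\BG_m^a\times\BA^c$, where $X'$ is a classical Deligne-Lusztig variety of Coxeter type. Then for every reduction tree, $Z$ is an irreducible component of a single piece $X_\up$, and $(\lI(\up),\lII(\up))=(a,c)$.
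\end{theorem}
\begin{proof}
The variety $Z$ is a finite disjoint union of components $Y_i$ of pieces. Let $a_i$, $c_i$ and $u_i$ be the values of $\lI$, $\lII$ and $u$ for the path of $Y_i$. Then
\[P(X',t)(t^2-1)^at^{2c}=\sum_iP(X(u_i),t)(t^2-1)^{a_i}t^{2c_i}.\]
By \eqref{eq:st}, the lowest term of the $i$-th summand has degree $2c_i$ and sign $(-1)^{\ell(u_i)+a_i}$. By \eqref{eq:len}, this sign is independent of $i$. Hence $c=\min_ic_i$.

Lemma \ref{lem:lift}, applied to a point, shows that $Y_i$ contains a copy of $\BA^{c_i}$. The variety $X'$ has a finite map to a torus \cite[\S2]{Lu}, so every morphism $\BA^{c_i}\to X'\times\BG_m^a$ is constant. Hence $c_i\le c$.

So all $c_i$ equal $c$, and all $Y_i$ have dimension $\ell(w)-\<\nu(b),2\rho\>-c$. Since $Z$ is irreducible, there is only one $Y_i$. Comparing the orders of vanishing at $t=1$ gives $a_i=a$.
\end{proof}

In particular, suppose that $X_w(b)$ has such a component and that $\BJ_b(F)$ acts transitively on the connected components. Then $\CP_b$ is a single path.

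\subsection{}
We now construct paths with few edges of type I. The argument is a combinatorial version of the Levi obstructions of \cite{GHKR,GHN}. For $v\in\tW$ and $\om,\chi\in V_v$, put
\[\Sigma=\{\a\mid\<\om,\a\>=0<\<\chi,\a\>\},\qquad o_v(\om,\chi)=\sum_{\a\in\Sigma}\max(0,-d_v(\a)).\]
We say that $\chi$ \emph{obstructs} $(v,\om)$ if $o_v(\om,\chi)=0$ and $(\chi,\nu_v)\ne0$.

\begin{lemma}\label{lem:path}
If $(w,\om)$ is unobstructed, then every reduction tree of $w$ has a path along which $\om$ survives, each edge of type I lowers $f$, and the endpoint has Newton vector zero.
\end{lemma}
\begin{proof}
Let $s$ be a simple affine reflection with root $\beta$, and compare $v$ with $v'=sv\s(s)$. We transport vectors and roots by $\cl(s)$. For a suitable sign of $\beta$, the function $d$ changes by $\mp1$ at $\pm\beta$ and by $\pm1$ at $\pm\cl(v)\s\beta$. The set $\Sigma$ is stable under $\cl(v)\s$.

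If $\pm\beta\notin\Sigma$, then $o$ does not change. Otherwise $\sum_\Sigma d$ does not change, while $\sum_\Sigma|d|$ changes by $\ell(v')-\ell(v)$. So $o$ changes by half of that amount. In particular, cyclic shifts preserve obstructions.

Suppose that $\ell(v')=\ell(v)-2$ and that $(v,\om)$ is unobstructed. We claim:
\begin{equation}\label{eq:child}
\text{if $\<\om,\beta\>=0$ and $\beta|_{V_v}\ne0$, then $(sv,\om)$ is unobstructed.}
\end{equation}
Indeed, $V_{sv}=V_v\cap\ker\beta$, and $d_{sv}(s_\beta\a)=d_v(\a)$ for $\a\ne\pm\beta$. So each $\chi\in V_{sv}$ satisfies $o_{sv}(\om,\chi)=o_v(\om,\chi)$ and $(\chi,\nu_{sv})=(\chi,\nu_v)$.

Take the edge of type II if $v'$ is unobstructed. Otherwise an obstruction $\chi$ for $v'$ must have $\<\om,\beta\>=0\ne\<\chi,\beta\>$, and we take the edge of type I. This edge lowers $f$, and \eqref{eq:child} applies. In this way we reach an unobstructed endpoint $e$.

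Write $e=uy$ as in \S\ref{sec:tree}(a). The sum of $d_e(\a)$ over the roots with $\<\nu_e,\a\>>0$ equals $\<\nu(\dot e),2\rho\>=\ell(y)$. The sum of their absolute values is at most $\ell(y)$, because the walls of $W_K$ are parallel to $\nu_e$. So $o_e(\om,\nu_e)=0$. As $\nu_e$ is not an obstruction, we get $\nu_e=0$.
\end{proof}

\begin{theorem}\label{thm:basic}
Assume that the Dynkin diagram of $G$ is connected. Let $w$ be shrunken, let $b$ be basic with $X_w(b)\ne\emptyset$, and fix a reduction tree. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $a$ and $c$, each connected component of $X_w(b)$ is isomorphic to $X'\times\BG_m^a\times\BA^c$, where $X'$ is a classical Deligne-Lusztig variety of Coxeter type with $\dim X'\le\rank_F\BJ_b$.
\item For some $a$ and $c$, each $\up\in\CP_b$ has $\lI(\up)=a$, $\lII(\up)=c$ and an endpoint of minimal Coxeter type.
\item The element $w$ has genus zero and $(w,b)$ is non-resonant.
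\end{enumerate}
In this case $a=f(w)$. If moreover $\eta$ is not a $\s$-Coxeter element, then $\#\CP_b\ge\min_\a|d_w(\a)|$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} and \S\ref{sec:tree}(b) show that (iii) implies (i) and (ii).

Assume (i) or (ii). By Theorem \ref{thm:nec} or \S\ref{sec:tree}(b) respectively, each $\up\in\CP_b$ has $\lI(\up)=a$, $\lII(\up)=c$ and $\ell(\en(\up))\le r-\de(b)$. By \eqref{eq:len},
\[2\dim X_w(b)\le\ell(w)+a+r-\de(b).\]
Since $w$ is shrunken and $X_w(b)\neq\emptyset$, the element $\eta$ has full support \cite{GHN}, and
\[2\dim X_w(b)=\ell(w)+\ell(\eta)-\de(b)\]
by \cite[Corollary 12.2]{He14}. This formula holds in either characteristic, because the dimension can be read off the reduction tree. With Lemma \ref{lem:finite}(2), we get
\begin{equation}\label{eq:a}
a\ge\ell(\eta)-r\ge f(w).
\end{equation}

Let $\om$ be zero, or a critical vector with $(\om,\nu_w)=0$. We claim that $(w,\om)$ is unobstructed. Suppose that $o_w(\om,\chi)=0$. As $w$ is shrunken, $d_w>0$ on $\Sigma$. So the roots in $\Sigma$ are positive on $w\s(x)-x=\cl(w)\s\xi$. They are also positive on $\xi$, since $\Sigma$ is stable under $\cl(w)\s$. Hence $\Sigma$ does not meet $\pm R$. Thus every root in $R$ that kills $\om$ also kills $\chi$. It follows that $\chi\in\BR\om$, where we use Lemma \ref{lem:finite}(1) if $\om=0$. So $(\chi,\nu_w)=0$, as claimed.

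Lemma \ref{lem:path} now gives a path in $\CP_b$ with $\lI=f(w)-f(e)$, where $e$ is its endpoint. Taking $\om=0$, we get $a\le f(w)$. So equality holds in \eqref{eq:a}, and $w$ has genus zero. If $(w,b)$ were resonant, we could take $\om\ne0$. Then $f(e)\ge1$ and $a<f(w)$, contrary to \eqref{eq:a}. This proves (iii).

Finally, suppose that $\eta$ is not a Coxeter element, so that $a=f(w)>0$. The path constructed for $\om=0$ then has a first edge of type I. At that vertex, the child of type II is obstructed by some $\chi$. Transport $\chi$ back to $w$. Since $(w,0)$ is unobstructed, $o_w(0,\chi)\ge\min_\a|d_w(\a)|$. Up to and including that vertex, there are exactly $o_w(0,\chi)$ vertices at which the edge of type II lowers $o$. By \eqref{eq:child} and Lemma \ref{lem:path}, the edge of type I at each of them lies on a path in $\CP_b$, and these paths are distinct.
\end{proof}

\begin{example}
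Let $G=\mathrm{PGL}_3$ and $w=w_0t^\mu$ with $\mu$ dominant. Put $m_i=\<\mu,\a_i\>$, and let $b$ be basic with the same Kottwitz point as $w$. Then $w$ is shrunken of genus zero, and $(w,b)$ is resonant exactly when $m_1=m_2$.

If $m_1\ne m_2$, there are at least $\min(m_1,m_2)+1$ paths. Every connected component of $X_w(b)$ is isomorphic to
\[\Omega\times\BG_m\times\BA^{m_1+m_2}\ \text{ if }[b]=[1],\qquad\BG_m\times\BA^{m_1+m_2+1}\ \text{ otherwise},\]
where $\Omega$ is the complement of the $\BF_q$-rational lines in $\mathbb P^2$. If $m_1=m_2$, there is no decomposition as in Theorem \ref{thm:basic}(i).
\end{example}

\begin{thebibliography}{99}
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
\bibitem{DMR} F. Digne, J. Michel and R. Rouquier, \emph{Cohomologie des vari\'et\'es de Deligne-Lusztig}, Adv. Math. 209 (2007), 749--822.
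\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010), 1339--1382.
\bibitem{GH} U. G\"ortz and X. He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010), 1009--1028.
\bibitem{GHN} U. G\"ortz, X. He and S. Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 647--665.
\bibitem{He14} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014), 367--404.
\bibitem{HL} X. He and G. Lusztig, \emph{A generalization of Steinberg's cross section}, J. Amer. Math. Soc. 25 (2012), 739--757.
\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014), 1903--1927.
\bibitem{HNY} X. He, S. Nie and Q. Yu, \emph{Affine Deligne-Lusztig varieties with finite Coxeter parts}, arXiv:2208.14058.
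\bibitem{Iv} A. Ivanov, \emph{On a decomposition of $p$-adic Coxeter orbits}, arXiv:2109.01424.
\bibitem{Ka} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton University Press, 1996.
\bibitem{Lu} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976), 101--159.
\bibitem{Nie} S. Nie, \emph{Steinberg's cross-section of Newton strata}, arXiv:2307.12521.
\bibitem{NSY} S. Nie, F. Schremmer and Q. Yu, \emph{Lifting Deligne-Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.
\bibitem{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005), 271--318.
\bibitem{Sa} A. Sadhukhan, \emph{Irreducible components of affine Deligne-Lusztig variety in the affine flag variety}, arXiv:2611.23634.
\bibitem{SSY} F. Schremmer, R. Shimada and Q. Yu, \emph{Affine Deligne-Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.
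\bibitem{Sc} L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.
\bibitem{Sh} R. Shimada, \emph{Geometric structure of affine Deligne-Lusztig varieties for $\mathrm{GL}_3$}, arXiv:2102.09169.
\bibitem{ZZ} R. Zhou and Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, arXiv:1811.11159.
\end{thebibliography}

\end{document}
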